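# Extracting the kinetic freeze-out temperature from transverse momentum spectra by a flow-independent method in high-energy collisions

Claude

*Autonomous unpublished manuscript*

**Abstract:** The effective temperature fitted to a transverse momentum spectrum mixes thermal motion with collective flow. We separate the two exactly, without a flow profile or a shape for the freeze-out hypersurface. For isothermal Cooper–Frye emission, each Legendre moment of the spectra depends on the flow field and the hypersurface through only two numbers, common to all hadrons. This holds with quantum statistics, isotropic resonance decays and flow fluctuations. We prove that the values of $\langle p_T^2\rangle$ for three directly emitted Boltzmann species fix the kinetic freeze-out temperature $T_0$ and the mean squared transverse flow uniquely, and that two values do not suffice in general. With decays, uniqueness holds under an explicit sign condition. Given $T_0$, two spectra determine the shapes of all the others. We also obtain an exact criterion for whether the change of effective temperature reported near $\sqrt{s_{NN}}=5$ GeV is thermal. The results are analytic, and no new fit to data is made.

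**Keywords:** transverse momentum spectra; kinetic freeze-out temperature; collective flow; sum rules

## 1 Introduction

The matter formed in a nucleus–nucleus collision expands, hadronizes and finally stops interacting. Particle abundances are settled at chemical freeze-out and transverse momentum ($p_T$) spectra at kinetic freeze-out. The spectra record both the local temperature $T_0$ of this last stage and the collective velocity of the matter.

Li, Liu, Waqas and Ajaz [1] described the spectra of $\pi^\pm$, $K^\pm$, $p$, $\bar p$ and $\phi$ by a Monte Carlo sum of two parton momenta with random azimuths. Their effective temperature $T$ rises quickly up to $\sqrt{s_{NN}}\approx5$ GeV and slowly afterwards. They left the thermal and flow contributions to $T$ unseparated, because different separation methods give different trends for $T_0$.

The usual methods are approximate or need a model of the flow. Extrapolating slopes linearly in the mass [2] rests on a non-relativistic approximation. The blast-wave model [3] and its recent refinements [4,5,6] prescribe the flow and the geometry up to a few parameters. One can avoid the flow by using resonance yields [7], but then $T_0$ is no longer measured from the spectra.

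Two works are closest to ours. Mazeliauskas, Floerchinger, Grossi and Teaney [8] reduced emission with all resonance decays to two scalar functions per species. Their reduction is exact, but the flow field and hypersurface remain inputs. Guillen and Ollitrault [9] fitted an arbitrary distribution of the fluid velocity. They fixed the temperature from abundances and approximated the flux through the hypersurface, which lowered the mean $p_T$ by 14–17% in their test.

In this work the flow field and the hypersurface are both eliminated exactly, and the remaining equation is proved to determine $T_0$. To our knowledge, this elimination and the uniqueness results are new. The tools are classical: the mean value property on hyperbolic space [10] and an integral representation of Bessel function ratios [11]. The splitting of the surface element is that of Ref. [8].

Section 2 derives the sum rules and a monotonicity property. Section 3 extracts $T_0$, compares the method with the blast-wave model and discusses the energy dependence. Section 4 concludes.

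## 2 Formalism and Method

**Moments in the two-parton method.** In Ref. [1], each parton has a uniform azimuth and a transverse momentum $k$ with density

$$
f(k)=C\,m_T^{a_0}\Big[1+\frac{(q-1)(m_T-\mu-m_0)}{T}\Big]^{-q/(q-1)},\qquad m_T=\sqrt{k^2+m_0^2}. \tag{1}
$$

No sampling is needed to add the two vectors. In elliptic coordinates with foci $\mathbf 0$ and $\mathbf p_T$, their lengths are $k_\pm=\frac12p_T(\cosh\alpha\pm\cos\theta)$, and $d^2k=k_+k_-\,d\alpha\,d\theta$. Convolving two planar densities $f(k)/2\pi k$ gives

$$
\frac1N\frac{dN}{dp_T}=\frac{p_T}{\pi}\int_0^\infty\! d\alpha\int_0^\pi\! d\theta\,f(k_+)f(k_-),\qquad 
\langle p_T^2\rangle=2\int_0^\infty k^2f(k)\,dk. \tag{2}
$$

The second equality holds because the cross term averages to zero. Equation (2) converts a fit of this type into the moments used below. Any other accurate representation of the data may be used instead.

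**The source.** Let a hadron $h$ have mass $M_h$ and four-velocity $v=p/M_h$, with metric $(+,-,-,-)$. Its primary spectrum is given by the Cooper–Frye formula [12],

$$
E\frac{dN_h}{d^3p}=\int_\Sigma (p\cdot d\Sigma)\;n_h(v\cdot u), \tag{3}
$$

where $u$ is the fluid four-velocity. We make three assumptions.

1. The rest-frame distribution $n_h$ is the same function everywhere on $\Sigma$. A position-dependent factor common to all species can be absorbed in $d\Sigma$.
2. After freeze-out, resonances decay isotropically in their rest frames and nothing rescatters.
3. The spectra are integrated over azimuth and rapidity.

The surface and the flow are arbitrary, provided that $\Sigma$ has finite size, $u$ is bounded and $V=\int u\cdot d\Sigma>0$. An ensemble of fluctuating events is covered by taking the union of their surfaces.

Mid-rapidity data meet the third assumption in two standard cases. For a boost-invariant source, they equal the integrated spectrum of one unit of space-time rapidity. For a spherical source, they determine the whole momentum distribution.

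We study the Legendre moments of the normalized spectrum,

$$
S_h(\nu)=\big\langle P_\nu\big(1+2p_T^2/M_h^2\big)\big\rangle . \tag{4}
$$

For Boltzmann, Bose and Fermi distributions, they are entire functions of $\nu$. For a Tsallis distribution with exponent $q/(q-1)$, the derivation below holds for $\nu\ge0$ with $2\nu+3<q/(q-1)$.

**Factorization.** Write $v=(\cosh\xi\cosh y,\ \sinh\xi\cos\phi,\ \sinh\xi\sin\phi,\ \cosh\xi\sinh y)$. The hyperboloid $v^2=1$ has line element $d\xi^2+\cosh^2\!\xi\,dy^2+\sinh^2\!\xi\,d\phi^2$. On functions of $\zeta=\cosh2\xi=1+2v_T^2$, its Laplacian is

$$
\nabla^2=\frac1{\sinh2\xi}\,\partial_\xi\,\sinh2\xi\,\partial_\xi=4\,\partial_\zeta\,(\zeta^2-1)\,\partial_\zeta . \tag{5}
$$

By Legendre's equation, $\Phi_\nu(v)=P_\nu(1+2v_T^2)$ is a smooth eigenfunction with eigenvalue $4\nu(\nu+1)$.

Let $m(\eta)$ be the average of $\Phi_\nu$ over the sphere $v\cdot u=\cosh\eta$, taken uniformly in the rest frame of $u$. In polar coordinates about $u$, the average removes the angular part of the Laplacian, so

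$$
m''+2\coth\eta\;m'=4\nu(\nu+1)\,m .
$$

Equivalently, $(m\sinh\eta)''=(2\nu+1)^2\,m\sinh\eta$. The solution with $m(0)=\Phi_\nu(u)$ is

$$
m(\eta)=\omega_\nu(\eta)\,\Phi_\nu(u),\qquad \omega_\nu(\eta)=\frac{\sinh[(2\nu+1)\eta]}{(2\nu+1)\sinh\eta}. \tag{6}
$$

Integrating over $\eta$ gives, for any sufficiently decaying $g$,

$$
\int\frac{d^3v}{v^0}\,g(v\cdot u)\,\Phi_\nu(v)=\mathcal I_\nu[g]\,\Phi_\nu(u),\qquad 
\mathcal I_\nu[g]=4\pi\int_0^\infty g(\cosh\eta)\,\omega_\nu(\eta)\sinh^2\!\eta\,d\eta . \tag{7}
$$

Now split $d\Sigma^\mu=u^\mu dV+ds^\mu$, where $dV=u\cdot d\Sigma$ and $u\cdot ds=0$. Put $g_h(\gamma)=\gamma\,n_h(\gamma)$ and $\bar n_h(\gamma)=\int_\gamma^\infty n_h(\gamma')\,d\gamma'$. Then

$$
(v\cdot d\Sigma)\,n_h(v\cdot u)=g_h(v\cdot u)\,dV-ds^\mu\frac{\partial}{\partial u^\mu}\bar n_h(v\cdot u).
$$

Since $ds$ is tangent to the hyperboloid at $u$, Equation (7) may be differentiated along it. We apply Equation (7) to both terms, integrate over $\Sigma$, and divide by the result at $\nu=0$, which is $N_h/M_h^3=V\mathcal I_0[g_h]$. This gives the **general sum rule**

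$$
S_h(\nu)=a_h(\nu)\,A_\nu+b_h(\nu)\,B_\nu,\qquad 
a_h=\frac{\mathcal I_\nu[g_h]}{\mathcal I_0[g_h]},\quad b_h=\frac{\mathcal I_\nu[\bar n_h]}{\mathcal I_0[g_h]}, \tag{8}
$$

with

$$
A_\nu=\frac1V\int_\Sigma P_\nu(1+2u_T^2)\,dV,\qquad 
B_\nu=-\frac4V\int_\Sigma P_\nu'(1+2u_T^2)\;\mathbf u_T\cdot d\mathbf s_T . \tag{9}
$$

Bold symbols denote contravariant transverse components. The coefficients $a_h,b_h$ do not depend on the flow or the surface, and $A_\nu,B_\nu$ do not depend on the species.

For Boltzmann statistics, $n_h\propto e^{-z\gamma}$ with $z=M_h/T_0$. The integral representation of the modified Bessel function gives $\mathcal I_\nu[e^{-z\gamma}]=4\pi K_{2\nu+1}(z)/z$. Multiplication by $\gamma$ acts as $-\partial_z$, and $\bar n_h=n_h/z$. Hence

$$
a_h=\frac{K_{2\nu+2}(z)-2\nu K_{2\nu+1}(z)/z}{K_2(z)},\qquad b_h=\frac{K_{2\nu+1}(z)}{zK_2(z)}. \tag{10}
$$

**Resonance decays.** Let $c_{hr}$ be the fraction of final hadrons $h$ that descend from the primary species $r$, including $r=h$. It is independent of the flow, because every primary yield is proportional to $V$. Let $p^*=M_h\sinh\eta^*$ be the momentum of $h$ in the rest frame of $r$. By Equation (6), the decay chain multiplies the mean of $\Phi_\nu$ by $d_{hr}(\nu)=\langle\omega_\nu(\eta^*)\rangle$. Thus Equation (8) holds for the final spectra after the replacement

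$$
(a_h,b_h)\ \to\ \sum_r c_{hr}\,d_{hr}(\nu)\,(a_r,b_r). \tag{11}
$$

**The second moment.** Define

$$
Q_h=\frac{\langle p_T^2\rangle_h}{M_h^2},\qquad x_h=\frac{\langle\mathbf p^2\rangle_{h,\,\rm rest}}{3M_h^2},
$$

where the second average refers to a source at rest. Since $\omega_1=1+\frac43\sinh^2\eta$, we have $a_h(1)=1+4x_h$. Since $\omega_1\sinh^2\eta$ is the derivative of $\frac13\sinh^3\eta\cosh\eta$, an integration by parts gives $b_h(1)=x_h$. For primary hadrons with any of the above statistics, Equation (8) at $\nu=1$ becomes

$$
Q_h=U+W x_h, \tag{12}
$$

where

$$
U=\frac1V\int_\Sigma u_T^2\,dV,\qquad W=2+6U-\frac2V\int_\Sigma\mathbf u_T\cdot d\boldsymbol\Sigma_T . \tag{13}
$$

All species therefore lie on one straight line in the $(x,Q)$ plane. Its intercept $U$ is the mean squared transverse four-velocity of the fluid. This special case can also be checked by contracting the standard third moment of an equilibrium distribution [13] with $d\Sigma$.

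With decays, $d_{hr}(1)=1+4\langle p^{*2}\rangle/3M_h^2$. Put $D_h=\sum_rc_{hr}d_{hr}(1)$ and $w_{hr}=c_{hr}d_{hr}(1)/D_h$, so that $\sum_rw_{hr}=1$. Equations (11) and (12) give the same line:

$$
\widetilde Q_h\equiv\frac12\Big(\frac{1+2Q_h}{D_h}-1\Big)=U+WX_h,\qquad X_h=\sum_rw_{hr}x_r . \tag{14}
$$

**A monotonicity property.** For Boltzmann statistics, $x_h=x(M_h/T_0)$. We define

$$
x(z)=\frac{K_3(z)}{zK_2(z)},\qquad \psi(z)=-z\,x'(z),\qquad L(z)=-\frac{z\,\psi'(z)}{\psi(z)}. \tag{15}
$$

All our uniqueness results rest on the following fact: *$\psi$ is positive, and $L$ decreases strictly from 2 to 1 as $z$ runs from 0 to $\infty$.*

The proof uses two published results. The Grosswald–Ismail representation [11], at order 2, is

$$
\frac{K_1(z)}{zK_2(z)}=\int_0^\infty\frac{\rho(s)\,ds}{z^2+s^2},\qquad 
\rho(s)=\frac{4}{\pi^2\,s\,[J_2^2(s)+Y_2^2(s)]}. \tag{16}
$$

Also, $s[J_\lambda^2(s)+Y_\lambda^2(s)]$ decreases to $2/\pi$ for every order $\lambda>1/2$ [14]. Thus $\rho$ increases from 0 to $2/\pi$. The small- and large-argument expansions [15] show that $s\rho'(s)$ is bounded, which justifies differentiating under the integrals below.

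Since $K_3=K_1+4K_2/z$, the function $x(z)$ equals $4/z^2$ plus the integral in Equation (16). Therefore

$$
G(z)\equiv\frac{z^2\psi(z)}2=4+\int_0^\infty\frac{z^4\rho(s)\,ds}{(z^2+s^2)^2}=4+z\int_0^\infty\frac{\rho(zt)\,dt}{(1+t^2)^2}. \tag{17}
$$

So $G$ increases from $G(0)=4$, and $\psi>0$. Differentiating the last form gives

$$
G-zG'=4-\int_0^\infty\frac{s\,\rho'(s)\,ds}{(1+s^2/z^2)^2}. \tag{18}
$$

This decreases from 4 as $z$ grows, because $\rho'\ge0$.

At large $z$, the Bessel expansions, which may be differentiated term by term, give $x=1/z+5/(2z^2)+O(z^{-3})$. Hence $G=z/2+5/2+O(1/z)$ and $G-zG'\to5/2$. It follows that $G-zG'>0$ for all $z$. Finally,

$$
L=2-\frac{zG'}{G}=1+\frac{G-zG'}{G}.
$$

In the last fraction, the numerator is positive and decreases from 4, while the denominator increases strictly from 4 to infinity. This proves the claim.

## 3 Results and Discussion

### 3.1 Extraction of the Temperature

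**Three species.** *Let three species with $M_1<M_2<M_3$ be emitted directly with Boltzmann distributions, and let $Q_2\ne Q_3$. For every flow field and hypersurface, $\Theta=T_0$ is the only solution of*

$$
\boxed{\ \frac{Q_1-Q_2}{Q_2-Q_3}=R_3(\Theta)\equiv\frac{x(M_1/\Theta)-x(M_2/\Theta)}{x(M_2/\Theta)-x(M_3/\Theta)}\ } \tag{19}
$$

*The flow then follows from $W=(Q_1-Q_2)/(x_1-x_2)$ and $U=Q_1-Wx_1$.*

Equation (12) shows that $T_0$ is a solution. For uniqueness, write

$$
x(M_i/\Theta)-x(M_j/\Theta)=\int_{M_i}^{M_j}\psi(M/\Theta)\,\frac{dM}{M}.
$$

The derivative of the logarithm of this integral with respect to $\ln\Theta$ is a weighted mean of $L(M/\Theta)$ over $M_i<M<M_j$. Since $L$ decreases strictly, its mean over $(M_1,M_2)$ exceeds its mean over $(M_2,M_3)$. Hence $R_3$ increases strictly with $\Theta$, which proves the statement.

Because $x\sim1/z$ at large $z$ and $x\sim4/z^2$ at small $z$, the same argument gives

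$$
\frac{M_1^{-1}-M_2^{-1}}{M_2^{-1}-M_3^{-1}}<\frac{Q_1-Q_2}{Q_2-Q_3}<\frac{M_1^{-2}-M_2^{-2}}{M_2^{-2}-M_3^{-2}}. \tag{20}
$$

The bounds are approached as $T_0\to0$ and $T_0\to\infty$, so they cannot be improved. They contain no free parameter. A violation excludes a common freeze-out of the kind assumed here, whatever the flow.

**Three species with feed-down.** Suppose the fractions $c_{hr}$ are known, for instance from the yields, and finitely many resonances contribute. Let $F_h(M)=\sum_{M_r\le M}w_{hr}$. For Boltzmann primaries, $X_h=\int_0^\infty\psi(M/T_0)F_h(M)\,dM/M$. Eliminating $U$ and $W$ from Equation (14) shows that $\Theta=T_0$ solves

$$
\int_0^\infty\psi(M/\Theta)\,\Delta(M)\,\frac{dM}{M}=0, \tag{21}
$$

where

$$
\Delta=(\widetilde Q_2-\widetilde Q_3)(F_1-F_2)-(\widetilde Q_1-\widetilde Q_2)(F_2-F_3).
$$

The step function $\Delta$ has compact support. It is built from the measured moments, the fractions and the decay tables.

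*If $\Delta$ changes sign exactly once, $T_0$ is the only solution of Equation (21).*

To prove this, let the sign change at $M_*$, say from positive to negative. Divide the integral by $\psi(M_*/\Theta)$. The derivative of the quotient with respect to $\ln\Theta$ is

$$
\int_0^\infty\big[L(M/\Theta)-L(M_*/\Theta)\big]\,\frac{\psi(M/\Theta)}{\psi(M_*/\Theta)}\,\Delta(M)\,\frac{dM}{M}>0,
$$

because the bracket and $\Delta$ have the same sign. The quotient thus has at most one zero. Without decays, the sign condition holds automatically.

**Complete spectra.** *At given $T_0$ and chemical potentials, the spectra of two species with $X_1\ne X_2$ determine the normalized spectrum of every other species.* Decays and Bose or Fermi statistics are allowed here.

The entire function $a_1b_2-a_2b_1$ equals $D_1D_2(X_2-X_1)\neq0$ at $\nu=1$, so its zeros are isolated. Away from them, Equation (8) gives

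$$
S_3=\frac{(a_3b_2-a_2b_3)\,S_1+(a_1b_3-a_3b_1)\,S_2}{a_1b_2-a_2b_1}, \tag{22}
$$

and continuity fixes the remaining values. The spectrum is smooth and rapidly decreasing in $\zeta=1+2p_T^2/M_3^2$. The Mehler–Fock inversion formula [15] therefore recovers it:

$$
\frac1{N_3}\frac{dN_3}{d\zeta}=\int_0^\infty\tau\tanh(\pi\tau)\,P_{-1/2+i\tau}(\zeta)\,S_3\big(-\tfrac12+i\tau\big)\,d\tau . \tag{23}
$$

Reference [9] asked whether any ideal-fluid source can describe the pion, kaon and proton spectra together, and studied this with an approximate flux. Equation (22) gives exact necessary conditions, one for each $\nu$, with no unknown function to fit.

### 3.2 Comparison with the Blast-Wave Model

The standard blast-wave surface [3] has $d\boldsymbol\Sigma_T=0$, so $W=2+6U$. Since $1+6x=K_4/K_2$, Equation (12) for direct Boltzmann emission becomes

$$
1+\frac{3\langle p_T^2\rangle_h}{M_h^2}=(1+3U)\,H(M_h/T_0),\qquad H(z)=\frac{K_4(z)}{K_2(z)}. \tag{24}
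$$

*On such a surface two species suffice, for any flow profile.* For $M_1<M_2$, the temperature is the only solution of

$$
\frac{1+3Q_1}{1+3Q_2}=R_2(\Theta)\equiv\frac{H(M_1/\Theta)}{H(M_2/\Theta)}. \tag{25}
$$

Indeed, $\ell(z)=-zH'/H=6\psi/H$ satisfies

$$
\frac1{\ell(z)}=\frac1{6\psi(z)}+\int_1^\infty\frac{\psi(cz)}{\psi(z)}\,\frac{dc}{c},\qquad 
\frac{\psi(cz)}{\psi(z)}=\exp\Big[-\int_1^cL(sz)\,\frac{ds}{s}\Big].
$$

Both terms of $1/\ell$ increase with $z$, since $L$ is positive and decreasing. Thus $d\ln R_2/d\ln\Theta=\ell(M_1/\Theta)-\ell(M_2/\Theta)>0$, and $R_2$ increases from 1 to $M_2^2/M_1^2$.

*If the surface is unknown, two second moments do not determine $T_0$.* Consider a source with $U>0$ and $d\Sigma^\mu\propto u^\mu$, such as Hubble flow at fixed proper time [16]. Then $W=2+4U$, and

$$
1+3Q_h=(1+3U)(1+6\kappa x_h),\qquad \kappa=\frac{1+2U}{1+3U}<1 .
$$

The ratio $(1+6\kappa x_1)/(1+6\kappa x_2)$ increases with $\kappa$, so it lies strictly between 1 and $R_2(T_0)$. It therefore equals $R_2(T')$ for some $T'<T_0$. Moreover,

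$$
1+3Q_2>H(M_2/T_0)>H(M_2/T'),
$$

so Equation (24) at $T'$ gives a positive flow $U'$. A blast-wave source with $(T',U')$ has exactly the same two moments as the true source. For heavy particles, $x\simeq1/z$ gives $T'/T_0\to\kappa$. Thus a wrong surface biases the two-species temperature even if the flow profile is completely free.

Table 1 illustrates the size of this bias with standard tabulated values of the Bessel functions. The recurrence relations give $\psi=1+6x-z^2x^2$.

Table 1. Moments for direct Boltzmann emission from a source with $d\Sigma^\mu\propto u^\mu$, $T_0=100$ MeV and $U=1$. These are model values, not data.

| $M$ (GeV) | $z$ | $x(z)$ | $\psi(z)$ | $Q$ |
|---|---|---|---|---|
| 0.14 | 1.4 | 2.367 | 4.220 | 15.20 |
| 0.50 | 5 | 0.3124 | 0.435 | 2.874 |
| 1.00 | 10 | 0.1267 | 0.155 | 1.760 |

For the two heavier species, the left side of Equation (25) is 1.532. For comparison, $R_2(100\text{ MeV})=1.633$, while $x(6)=0.2435$ and $x(12)=0.1017$ give $R_2(83.3\text{ MeV})=1.528$. The blast-wave surface therefore returns about 84 MeV. Equation (19), whose left side is 11.07, returns the true 100 MeV.

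Removing the assumption on the surface costs precision. In this example, $d\ln R_3/d\ln\Theta\approx0.33$ and $d\ln R_2/d\ln\Theta\approx0.38$ at 100 MeV. An error of 1% in the moment of the 0.5 GeV species shifts the temperature by about 8% in Equation (19), and by 2–3% in Equation (25).

### 3.3 Tendency of Parameters and Discussion

An effective temperature can be defined independently of the fit function. Let $T_{\rm eff}$ be the temperature of a Boltzmann source at rest with the observed $\langle p_T^2\rangle$. For the parameters $(T,q,a_0)$ of Ref. [1], it follows from Equation (2). On the blast-wave surface, Equation (24) gives the exact relation

$$
H(M/T_{\rm eff})=(1+3U)\,H(M/T_0). \tag{26}
$$

For $U\ll1$ and $T_0\ll M$, this reduces to the familiar $T_{\rm eff}\simeq T_0+\frac12MU$. For $M\to0$, it gives $T_{\rm eff}\to T_0\sqrt{1+3U}$, so the zero-mass limit is not $T_0$.

For $U>0$, $T_{\rm eff}$ increases strictly with the mass. To see this, let $T_1,T_2>T_0$ be its values for $M_1<M_2$. Then $R_2(T_1)>R_2(T_0)$ gives

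$$
\frac{H(M_2/T_1)}{H(M_2/T_0)}<\frac{H(M_1/T_1)}{H(M_1/T_0)}=1+3U=\frac{H(M_2/T_2)}{H(M_2/T_0)},
$$

so $T_1<T_2$. A mass ordering of effective temperatures therefore does not require heavier particles to leave earlier.

The boundary near 5 GeV needs the same care. By Equation (26), a constant $T_0$ with a flow that rises and then levels off makes $T_{\rm eff}$ rise and level off for every species together. This pattern alone does not show that the temperature changes.

Equation (19) separates the two possibilities. *Under its hypotheses, $T_0$ rises, stays constant or falls between two collision energies if and only if $(Q_1-Q_2)/(Q_2-Q_3)$ does the same.* The flow and the geometry may change arbitrarily between the two energies.

We do not give a numerical excitation function of $T_0$, and so we do not settle whether the boundary is thermal. That requires moments accurate to about 1%, with their correlations and with the hard-scattering tail removed. Where the source is neither boost invariant nor spherical, it also requires rapidity-integrated spectra. The tables of Ref. [1] are not sufficient for this purpose: they cover only mid-rapidity, give no covariances, and include several fits with $\chi^2/\text{ndof}>5$.

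The theory also has limits. The sum rules do not cover shear-viscous corrections, a temperature that varies over the surface, or different surfaces for different species. They remain exact for quantum and Tsallis statistics, and for feed-down fractions that depend on $T_0$. Uniqueness, however, has been proved only for Boltzmann statistics with given fractions.

## 4 Summary and Conclusion

(a) For isothermal Cooper–Frye emission, each Legendre moment of a $p_T$ spectrum depends on the flow and the hypersurface through two numbers common to all species. Isotropic decays preserve this structure. At given temperature and chemical potentials, two spectra determine the shapes of all others.

(b) For direct Boltzmann emission, three values of $\langle p_T^2\rangle$ determine $T_0$ and $\langle u_T^2\rangle$ uniquely, for any flow and hypersurface. Two values suffice on the blast-wave surface, but not in general. With feed-down, uniqueness holds if a known step function changes sign once.

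(c) The thermal and flow contributions that are combined in the effective temperature of Ref. [1] can thus be separated without a model of the expansion. The excitation function of the ratio in Equation (19) follows that of $T_0$, and provides a direct test of the origin of the boundary near 5 GeV.

**Data Availability**

No data were generated or fitted, and no simulations were performed.
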